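\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\et}{\textup{\'et}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\cyl}{cyl}

\title{$2$--Cycles on cubic hypersurfaces of dimension at least $5$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a cubic hypersurface of dimension $n\geq 5$ over an algebraically closed field, with arbitrary singularities. If $X$ is a smooth fivefold, assume that the characteristic is not $2$. We prove that the Griffiths group of $2$-cycles of $X$ vanishes, that $\CH_2(X)$ is generated by planes, and that $\CH_2(X)\cong\ZZ$ for $n\geq 8$. Both bounds on $n$ are optimal. We also construct a smooth real cubic fivefold on which the Abel--Jacobi map for $2$-cycles is not injective.
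\end{abstract}

\maketitle

\section{Introduction}\label{sect:Intro}

This article determines generators for the integral Chow group of $2$-cycles of a cubic hypersurface, and computes this group modulo algebraic equivalence.

Let $k$ be an algebraically closed field and let $X\subset\PP^{n+1}_k$ be defined by a nonzero cubic form $f$. The following is known about its cycles of small dimension.
\begin{itemize}
\item In characteristic $0$, the group $\CH_1(X)$ is generated by lines for $n\geq2$, whatever the singularities of $X$; see Colliot-Th\'el\`ene \cite{CT} and the references there.
\item With rational coefficients, $\CH_2(X)$ is governed by the theorems of Esnault--Levine--Viehweg \cite{ELV} and Otwinowska \cite{Otw}.
\item If $X$ is smooth, $k=\CC$ and $n=5$, Fu and Tian \cite[Th\'eor\`eme 1]{FT} prove that homologically trivial $2$-cycles are algebraically trivial, and that the Abel--Jacobi map identifies them with the intermediate Jacobian. For other Fano fivefolds, see \cite{MRS}.
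\item If $X$ is smooth and $k$ has characteristic $0$, Mboro \cite{Mboro}, improving on Pan \cite{Pan}, proves that $\CH_2(X)$ is generated by planes for $n\geq7$ and is isomorphic to $\ZZ$ for $n\geq9$.
\end{itemize}

The integral results leave out sixfolds, singular cubics and positive characteristic. To treat these together we use the filtration
$$\CH_2(X)\supset\CH_2(X)_0\supset\CH_2(X)_{\alg}\supset0$$
by the cycles of degree zero and the algebraically trivial cycles. We put $\Griff_2(X):=\CH_2(X)_0/\CH_2(X)_{\alg}$. When $X$ is smooth and $n\geq5$, a $2$-cycle has degree zero exactly when it is homologically trivial, so this is the usual Griffiths group.

\bigskip
The main result is the following.

\begin{thm}\label{main}
Let $X$ be a cubic hypersurface of dimension $n\geq5$ over an algebraically closed field $k$, possibly singular, reducible or non-reduced. If $n=5$ and $X$ is smooth, assume that $\operatorname{char}k\neq2$. Then
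\begin{enumerate}
\item $\Griff_2(X)=0$.
\item $\CH_2(X)$ is generated by the planes contained in $X$.
\item If $n\geq8$, the degree map $\CH_2(X)\to\ZZ$ is an isomorphism.
\end{enumerate}
\end{thm}

For smooth cubics we obtain the Abel--Jacobi part of the theorem of Fu and Tian in exactly the dimensions where it can hold, and its consequence for torsion in every dimension.

\begin{cor}\label{cor:AJ}
In the situation of Theorem \ref{main}, assume that $X$ is smooth.
\begin{enumerate}
\item For every prime $\ell\neq\operatorname{char}k$, Bloch's Abel--Jacobi map on $\ell$-primary torsion
$$\lambda\colon\CH_2(X)\{\ell\}\to H^{2n-5}_{\et}(X,\QQ_\ell/\ZZ_\ell(n-2))$$
is an isomorphism.
\item If $k=\CC$, the Abel--Jacobi map $\Phi\colon\CH_2(X)_0\to J^{2n-5}(X)$ is an isomorphism if and only if $n\neq6,7$. For $n=6,7$, the group $\CH_2(X)$ is the direct sum of $\ZZ$ and a nonzero $\QQ$-vector space.
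\end{enumerate}
\end{cor}

\begin{rem}
The bounds in parts (2) and (3) of Theorem \ref{main} are optimal: a general cubic fourfold contains no plane, and (3) fails for all smooth complex cubics of dimension $5$, $6$ or $7$.

The theorem of Fu and Tian is used only for smooth fivefolds. In all other cases the proof of Theorem \ref{main} is independent of \cite{FT}, and uses neither deformation theory nor cohomology. For smooth complex cubics, the new case of (1) and (2) is $n=6$, and the new case of (3) is $n=8$.
\end{rem}

\bigskip
Our main tool is a refinement of Tsen's theorem: when the dimension count behind that theorem produces sections of a fibration over a curve, it also connects any two of them. For $n\geq6$, this shows that the class of a ruled surface in $X$, modulo planes and algebraic equivalence, depends only on a directrix. A question about surfaces then becomes a question about curves. The connectedness arguments are modelled on those of Tian and Zong \cite[\S6]{TZ}.

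The field has to be algebraically closed, already in the situation of \cite{FT}:

\begin{thm}\label{main2}
There are a smooth cubic fivefold $X$ over $\RR$ and an element of order $2$ in $\CH_2(X)$ whose image in $\CH_2(X_\CC)$ is zero. In particular, the Abel--Jacobi map is not injective on $\CH_2(X)_0$.
\end{thm}

\begin{rem}
We have not been able to treat smooth fivefolds in characteristic $2$. For them, Proposition \ref{prop:osc} shows only that $\Griff_2(X)$ has finite exponent. It would suffice to know that their variety of lines is separably rationally connected.
\end{rem}

\bigskip
In \S\ref{sect:Curves} we prove two statements about curves on varieties of small degree. In \S\ref{sect:Prepa} we reduce to ruled surfaces and show that (1) implies (2) and (3) in Theorem \ref{main}. Part (1) is proved in \S\ref{sect:Griff}, Corollary \ref{cor:AJ} in \S\ref{sect:AJ}, and Theorem \ref{main2} in \S\ref{sect:Real}.

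\section{Curves on varieties of small degree}\label{sect:Curves}

\subsection{Recollections}
For intersection theory we follow \cite{Fulton}. Algebraically trivial classes are generated by differences of fibres of families of cycles over smooth connected projective curves. They are therefore generated by images of Jacobians, and form a divisible group. We also use the following three results.

\begin{itemize}
\item \emph{Tsen--Lang} \cite{Lang}. Over the function field of a surface over $k$, a quadratic form in at least $5$ variables has a nontrivial zero.
\item \emph{Grothendieck's connectedness theorem} \cite[Expos\'e XIII, \S2]{SGA2}. Let $R\subset\PP^M$ be the zero set of $m<M$ forms. If $R$ is the union of two closed subsets $R',R''\neq R$, then $\dim(R'\cap R'')\geq M-m-1$. In particular $R$ is connected.
\item \emph{Debarre--Manivel} \cite[Th\'eor\`eme 2.1]{DM}. Let $Y\subset\PP^N$ be defined by forms of degrees $d_1,\dots,d_s$, and put
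$$\delta=\min\Big\{(r+1)(N-r)-\sum_i\binom{d_i+r}{r},\ N-2r-s\Big\}.$$
The scheme of $r$-planes in $Y$ is nonempty if $\delta\geq0$, and connected if $\delta>0$.
\end{itemize}

\subsection{Two connectedness arguments}

\begin{lem}\label{lem:sections}
Let $C$ be a smooth connected projective curve with function field $K$, and let $\rho\colon\mathcal Y\to C$ be a projective morphism. Assume that the reduced generic fibre is the zero set in $\PP^N_K$ of forms of degrees $d_1,\dots,d_s\geq1$ with $\sum d_i\leq N$. Then $\rho$ has a section. The difference of any two sections is algebraically equivalent in $\mathcal Y$ to an integral combination of rational curves contained in fibres of $\rho$.
\end{lem}

\begin{proof}
Fix an effective divisor $D_0$ on $C$ bounding the poles of the coefficients of the forms. For an effective divisor $D$ of large degree, let
$$R\subset\PP\big(H^0(C,\OO(D))^{N+1}\big)$$
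be the set of solutions of the equations. By Riemann--Roch, the ambient space has dimension $(N+1)\deg D+O(1)$, whereas $R$ is defined by
$$\sum_ih^0(C,\OO(d_iD+D_0))=\Big(\sum_id_i\Big)\deg D+O(1)$$
forms. Hence $R$ is nonempty and connected. Each $r\in R$ defines a section $\sigma_r$, and any two given sections arise in this way for a suitable $D$.

Two points of $R$ are joined by a chain of irreducible curves. It thus suffices to compare the sections $\sigma_t$ as $t$ runs through a smooth connected projective curve $T$ mapping to $R$. They define a rational map $C\times T\dashrightarrow\mathcal Y$ over $C$, which is defined at the generic point of every $C\times\{t\}$. Resolve it by blowing up points. The fibre of the resulting surface over $t$ consists of the strict transform of $C\times\{t\}$, with multiplicity one, and of exceptional curves. Its image in $\mathcal Y$ is $\sigma_t(C)$ plus rational curves in fibres of $\rho$. These cycles are algebraically equivalent to one another.
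\end{proof}

For smooth $Y$ in characteristic $0$ and $\iota\geq2$, the next statement is contained in \cite{TZ}. We need singular $Y$, and we need $\iota=1$.

\begin{lem}\label{lem:conics}
Let $Y\subset\PP^N$ be the zero set of $s\geq0$ forms of degrees $d_1,\dots,d_s\geq1$. Assume that $\dim Y=N-s$ and that $\iota:=N+1-\sum d_i\geq1$. Modulo algebraic equivalence, $\CH_1(Y)$ is generated by lines and conics, and by lines alone if $\iota\geq2$.
\end{lem}

\begin{proof}
Let $C\to Y$ be the normalization of a curve. Apply Lemma \ref{lem:sections} to $Y\times C\to C$, comparing the graph with a constant section, and project to $Y$. This shows that $\CH_1(Y)/\alg$ is generated by rational curves.

Fix $e\geq2$ with $\iota e\geq3$, and let $G\subset\CH_1(Y)/\alg$ be generated by the rational curves of degree less than $e$. We must show that $G$ contains all rational curves of degree $e$. Put $M=(N+1)(e+1)-1$, and let $R\subset\PP^M$ be the set of $(N+1)$-tuples of binary forms of degree $e$ satisfying the equations of $Y$. It is defined by $m=e\sum d_i+s$ forms, and
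\begin{equation}\label{eqn:count}
M-m-1=\iota e+\dim Y-1>\dim Y+1.
\end{equation}

A tuple without base point is a morphism $\PP^1\to Y$. The class of its image cycle in $\CH_1(Y)/\alg$ is constant on the base-point-free locus of each irreducible component of $R$. Call a component \emph{bad} if this locus is nonempty and the class is not in $G$. Let $R'$ be the union of the bad components and $R''$ the union of the others. Suppose that $R'\neq\emptyset$.

We claim that if $r\in R'$ has a base point, then $r=y\,u^e$ with $y\in Y$ and $u$ a linear form. Choose a smooth connected projective curve $T$ mapping to a bad component, such that some $t_0\in T$ maps to $r$ and the general point maps to a tuple without base point. The resulting rational map $\PP^1\times T\dashrightarrow Y$ is given by sections with finitely many common zeros, and each of these zeros is a point of indeterminacy. Resolve the map. The fibre over $t_0$ gives an effective cycle of degree $e$, supported on rational curves, whose class is not in $G$. This cycle is therefore reduced and irreducible. Each base point of $r$ contributes a nonzero effective cycle to it. So does the strict transform of $\PP^1\times\{t_0\}$, unless the map defined by $r$ is constant. Hence $r$ has a single base point and defines a constant map, as claimed.

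By the claim, $y\,u^{e-1}v\notin R'$ for independent linear forms $u,v$, so $R'\neq R$. Also $R''\neq R$. Every component through a base-point-free point of $R'$ is bad. Thus $R'\cap R''$ consists of points $y\,u^e$, and has dimension at most $\dim Y+1$. By \eqref{eqn:count}, this contradicts the connectedness theorem.
\end{proof}

\section{Preparations for the proof}\label{sect:Prepa}

In this section $i\colon X\hookrightarrow\PP^{n+1}$ is any cubic hypersurface of dimension $n\geq5$, in any characteristic. By Debarre--Manivel, $X$ contains planes and they are all algebraically equivalent. Hence $\Griff_2(X)$ is isomorphic to
$$A(X):=\CH_2(X)\big/\big(\CH_2(X)_{\alg}+\langle\text{planes}\rangle\big).$$
Let $h$ be the hyperplane class and put $\eta:=i^*[\PP^3]\in\CH_2(X)$. For $w\in\CH_3(X)$ we have
\begin{equation}\label{eqn:hw}
3h\cdot w=i^*i_*w=\deg(w)\,\eta.
\end{equation}

\begin{lem}\label{lem:eta}
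The class $\eta$ is a sum of three planes.
\end{lem}

\begin{proof}
It suffices to find a $\PP^3$ on which $f$ is zero or a product of three linear forms, and for this we may assume $n=5$. The existence of such a $\PP^3$ is a closed condition on the projective space of cubic forms over $\ZZ$, so we may also assume $k=\CC$.

Fix a plane in $X$. The $3$-planes containing it are parametrized by a $\PP^3$, and cut out residual quadric surfaces. These are given by a symmetric $4\times4$ matrix whose $(j,j')$ entry has degree $a_j+a_{j'}$, where $(a_j)=(\frac12,\frac12,\frac12,\frac32)$. By the formula of Harris and Tu \cite{HT}, the locus of rank at most $2$ supports a zero-cycle of degree $4(c_1c_2-c_3)=31$, where the $c_j$ are the elementary symmetric functions of the $a_j$. This locus is therefore nonempty.
\end{proof}

\subsection{Ruled surfaces and cones}
Let $F$ be the reduced scheme of lines in $X$ and let $P\subset F\times X$ be the universal line, with projections $p\colon P\to F$ and $q\colon P\to X$. We write
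$$\cyl:=q_*p^*\colon\CH_1(F)\to\CH_2(X).$$
For a point $z$ of $X$ over some field, expand
\begin{equation}\label{eqn:Taylor}
f(z+tv)=tf_1(v)+t^2f_2(v)+t^3f_3(v),
\end{equation}
with $v$ in a complement of $z$. The set $F_z$ of lines of $X$ through $z$ is the zero set of $f_1,f_2,f_3$ in $\PP^n$.

\begin{lem}\label{lem:three}
Let $B$ be a normal projective surface with function field $K$, let $\pi\colon\mathcal L\to B$ be a family of lines in $\PP^{n+1}$, and let $e\colon\mathcal L\to\PP^{n+1}$ be the evaluation map. Let $B_0\subset B$ be the locus of lines contained in $X$. Let $z_1,z_2,z_3$ be $K$-points of the generic line $L$, and assume that either $L\subset X_K$ or $L\cdot X_K=z_1+z_2+z_3$. If $D_j\subset\mathcal L$ is the closure of $z_j$, there is a $1$-cycle $\Gamma$ on $B_0$ such that
$$e_*[D_1]+e_*[D_2]+e_*[D_3]+e_*\pi^*\Gamma\in\ZZ\eta\subset\CH_2(X).$$
\end{lem}

\begin{proof}
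If $L\not\subset X_K$, the divisor of $e^*f$ is $\sum D_j+\pi^*\Gamma$ with $\Gamma$ supported on $B_0$. Its push-forward to $X$ is $i^*e_*[\mathcal L]\in\ZZ\eta$. If $L\subset X_K$, then $B_0=B$, and $\sum D_j+\pi^*\Gamma$ is linearly equivalent to $3e^*h$ for some $\Gamma$. We conclude by \eqref{eqn:hw}.
\end{proof}

For $X$ smooth and $\operatorname{char}k\neq2$, the first part of the next proposition is due to Mboro \cite{Mboro}. We follow his use of osculating lines.

\begin{prop}\label{prop:ruled}
The group $\CH_2(X)$ is generated by $\eta$ and $\cyl(\CH_1(F))$. If $x$ is a singular point of $X$, it is generated by $\eta$ and $\cyl(\CH_1(F_x))$.
\end{prop}

\begin{proof}
Let $\Sigma\subset X$ be an integral surface, $K$ its function field and $z\in X(K)$ its generic point. Any line in $\PP^{n+1}_K$ extends to a family of lines over a normal projective model of $K$. We apply Lemma \ref{lem:three} to three different lines through $z$.

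By Tsen--Lang, the forms $f_1,f_2$ of \eqref{eqn:Taylor} have a common zero over $K$, since $n\geq5$. The corresponding line satisfies the hypothesis with the points $z,z,z$. Hence $3[\Sigma]\in\ZZ\eta+\cyl(\CH_1(F))$.

Next fix a line $l_0\subset X$ defined over $k$. The linear form $df_z$ vanishes at some $v\in l_0(K)$. The line through $z$ and $v$ satisfies the hypothesis with the points $z,z,v$. The closure of $v$ is mapped into $l_0$, so it contributes nothing to $\CH_2(X)$. Hence $2[\Sigma]\in\ZZ\eta+\cyl(\CH_1(F))$, and the first assertion follows.

If $x$ is singular, the line through $x$ and $z$ satisfies the hypothesis with the points $x,x,z$. All lines in this family pass through $x$, which gives the second assertion.
\end{proof}

\begin{prop}\label{prop:cones}
Let $x\in X(k)$. If $n\geq6$, or if $x$ is a singular point, then $\cyl(\CH_1(F_x))$ maps to zero in $A(X)$.
\end{prop}

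\begin{proof}
The set $F_x$ is defined by a quadratic form $g_2$ and a cubic form $g_3$ in $\PP^N$, where $N=n-1$ if $x$ is smooth and $N=n$ otherwise. In both cases $N\geq5$. If $g_2=g_3=0$, then $F_x=\PP^N$. Otherwise let $g$ be their greatest common divisor. Then $F_x$ is the union of $\{g=0\}$ and $\{g_2/g=g_3/g=0\}$, and each of these is empty or satisfies the hypotheses of Lemma \ref{lem:conics}. So $\CH_1(F_x)/\alg$ is generated by lines and conics.

A line in $F_x$ sweeps out a plane. A conic sweeps out a quadric cone $Q$, which spans a $3$-plane $\Lambda$. If $\Lambda\subset X$, then $Q$ is rationally equivalent to twice a plane. If not, $[Q]$ is $\eta$ minus a plane, and Lemma \ref{lem:eta} applies.
\end{proof}

\subsection{Osculating linear spaces}
The following argument is that of Otwinowska \cite{Otw}, which develops the method of \cite{ELV}. We give the proof because we need a uniform denominator and allow $X$ to be singular.

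\begin{prop}\label{prop:osc}
There is an integer $m>0$ such that $m\CH_2(X)_0$ lies in the subgroup generated by planes. If $n\geq8$, there is an integer $m>0$ such that $m\CH_2(X)_0=0$.
\end{prop}

\begin{proof}
Take $s=2$ for the first assertion and $s=3$ for the second. Consider the projective scheme of flags $\Lambda'\subset\Lambda\subset\PP^{n+1}$, with $\dim\Lambda=s$ and $\dim\Lambda'=s-1$, such that $f|_\Lambda$ is a scalar multiple (possibly zero) of the cube of the equation of $\Lambda'$.

These $\Lambda$ cover $\PP^{n+1}$. Indeed, for $y\notin X$ write
$$f(ay+v)=a^3f(y)+a^2g_1(v)+ag_2(v)+f(v).$$
Choose a hyperplane $\PP^n$ on which $g_1$ vanishes. By Debarre--Manivel it contains an $(s-1)$-plane $\Lambda'$ on which $g_2$ and $f$ vanish: here $\delta=\min\{2n-9,n-4\}$ for $s=2$, and $\delta=\min\{3n-22,n-6\}$ for $s=3$. Now take $\Lambda=\langle y,\Lambda'\rangle$.

Passing to irreducible components and ample divisors, we obtain a projective variety $B$ of such flags with the following property. Let $\pi\colon\mathcal P\to B$ be the family of the $\Lambda$. Then the evaluation map $e\colon\mathcal P\to\PP^{n+1}$ is generically finite of some degree $d>0$. Let $\mathcal D\subset\mathcal P$ be the family of the $\Lambda'$. Its class is $h+\pi^*D$ for a Cartier divisor $D$ on $B$. Let $B_0\subset B$ be the locus where $\Lambda\subset X$, and put $\mathcal P_0=\pi^{-1}(B_0)$. As a set, $e^{-1}(X)=\mathcal D\cup\mathcal P_0$.

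Let $z\in\CH_2(X)_0$. Since $\PP^{n+1}$ is smooth, there is a refined pull-back $u=[\mathcal P]\cdot_ez\in\CH_2(e^{-1}(X))$ \cite[\S8.1]{Fulton}. It satisfies $e_*u=dz$, and its image in $\CH_2(\mathcal P)$ vanishes because $i_*z=0$. By the projective bundle formula,
$$u=\sum_{j=0}^{s-1}h^j\,(\pi|_{\mathcal D})^*b_j+\sum_{j=0}^sh^j\,\pi^*c_j,\qquad b_j\in\CH_*(B),\quad c_j\in\CH_*(B_0).$$
Push this forward to $\mathcal P$ and take the coefficient of $h^{j+1}$. With $b_s:=0$, we get
$$b_j+D\cdot b_{j+1}+c_{j+1}=0\quad\text{in }\CH_*(B),\qquad0\leq j\leq s-1.$$
By descending induction, every $b_j$ comes from $B_0$. Hence $u$ comes from $\CH_2(\mathcal P_0)$.

If $s=2$, the group $\CH_2(\mathcal P_0)$ is generated by fibres of $\pi$ and by $h\cdot\CH_3(\mathcal P_0)$. By \eqref{eqn:hw} and Lemma \ref{lem:eta}, the class $3dz$ is then a combination of planes. If $s=3$, we have $\CH_2(\mathcal P_0)=h\cdot\CH_3(\mathcal P_0)$. Then $3dz$ is a multiple of $\eta$ of degree zero, so it vanishes.
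\end{proof}

\begin{cor}\label{cor:reduction}
If $\Griff_2(X)=0$, then parts (2) and (3) of Theorem \ref{main} hold for $X$.
\end{cor}

\begin{proof}
The group $\CH_2(X)_0=\CH_2(X)_{\alg}$ is divisible, so it equals $m\CH_2(X)_0$. Moreover a plane has degree one.
\end{proof}

\section{Proof of the vanishing of $\Griff_2(X)$}\label{sect:Griff}

If $X$ is singular, Propositions \ref{prop:ruled} and \ref{prop:cones} and Lemma \ref{lem:eta} already give $A(X)=0$. We treat next the case $n\geq6$, and then smooth fivefolds.

\begin{prop}\label{prop:six}
If $n\geq6$, then $A(X)=0$.
\end{prop}

\begin{proof}
Consider the homomorphism
$$\theta:=\cyl\circ\,p_*\colon\CH_1(P)/\alg\to A(X).$$
Every curve in $F$ lifts birationally to $P$. So $\theta$ is surjective, by Proposition \ref{prop:ruled} and Lemma \ref{lem:eta}. By Proposition \ref{prop:cones}, it kills the curves contained in fibres of $q$. We show that $\theta=0$.

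\smallskip
\emph{Step 1: $\theta$ factors through the group $Z_1(X)$ of $1$-cycles.} Let $\gamma\colon C\to X$ be a morphism from a smooth connected projective curve. By \eqref{eqn:Taylor}, the generic fibre of $P\times_XC\to C$ is defined in $\PP^n$ by forms of degrees $1,2,3$. As $1+2+3\leq n$, Lemma \ref{lem:sections} applies. Thus $\gamma$ has a lift $\tilde\gamma\colon C\to P$, and
$$\psi(\gamma):=\theta(\tilde\gamma_*[C])$$
does not depend on the lift. If $g\colon C'\to C$ is a finite morphism of smooth curves, then $\tilde\gamma\circ g$ lifts $\gamma\circ g$, so $\psi(\gamma\circ g)=\deg(g)\,\psi(\gamma)$. If $\gamma$ is constant, then $\psi(\gamma)=0$. Applying $\psi$ to normalizations of integral curves therefore gives a homomorphism $\psi\colon Z_1(X)\to A(X)$ such that $\theta=\psi\circ q_*$ on $Z_1(P)$.

\smallskip
\emph{Step 2: $\psi$ kills algebraically trivial cycles.} Let $T$ be a smooth connected projective curve and $W\subset X\times T$ an integral surface dominating $T$. Apply Lemma \ref{lem:sections} over an algebraic closure of $k(T)$. It shows that each component of the geometric generic fibre of $W\to T$ lifts birationally to $P$. Hence there are a finite morphism $g\colon T'\to T$ of smooth connected curves and a $2$-cycle $\widetilde W$ on $P\times T'$, all of whose components dominate $T'$, such that
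$$(q\times\mathrm{id})_*\widetilde W=[W\times_TT'].$$
Taking fibres, we get an equality of cycles $q_*\widetilde W_t=W_{g(t)}$ for every $t\in T'$. So $\psi(W_{g(t)})=\theta(\widetilde W_t)$, and this is independent of $t$.

\smallskip
\emph{Step 3: $\psi=0$.} By Lemma \ref{lem:conics}, the group $\CH_1(X)/\alg$ is generated by lines. A line $l\subset X$ lifts to the fibre $p^{-1}([l])$, which is killed by $p_*$. Hence $\psi(l)=0$.
\end{proof}

For a smooth fivefold, the general $F_x$ is a surface of type $(2,3)$ in $\PP^4$, and Lemma \ref{lem:sections} no longer applies. Instead we lift cycles to characteristic $0$. This requires the following.

\begin{prop}\label{prop:SRC}
Let $X$ be a smooth cubic fivefold in odd characteristic. Then $F$ is smooth and separably rationally connected.
\end{prop}

\begin{proof}
Along a line $l\subset X$, the partial derivatives of $f$ give binary quadratic forms without common zero. They generate all binary cubic forms, so the scheme of lines is smooth of dimension $6$.

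We use the following criterion of Starr and Tian \cite{ST} (see also \cite{Tian}): \emph{a smooth connected projective variety which is separably uniruled, has Picard group $\ZZ$ and carries no nonzero regular $r$-form for $r>0$ is separably rationally connected.} The reason is that the positive parts of free rational curves span a saturated subsheaf of the tangent sheaf, whose quotient is trivial on a general maximally free curve \cite{Shen}. If this quotient were nonzero, its determinant would be trivial and would give a regular form.

\smallskip
\emph{Step 1: Hodge numbers and Picard group.} We use the construction of Galkin--Shinder \cite{GS} and Voisin \cite{VoisinJEMS}. Let $Z$ be the variety of triples $(L,[a],[b])$, where $L\subset\PP^6$ is a line, $a$ and $b$ are a nonzero linear and a nonzero quadratic form on $L$, and $f|_L\in k\cdot ab$.

The pairs $(L,[a])$ with $a$ dividing $f|_L$ form a $\PP^5$-bundle $Z_1$ over $X$. The quotient $f|_L/a$ is a regular section of a bundle of rank $3$ on $Z_1$. It vanishes along a $\PP^1$-bundle over $F$, and $Z$ is the blow-up of this locus. Likewise, the pairs $(L,[b])$ with $b$ dividing $f|_L$ form the Hilbert scheme $X^{[2]}$, and $Z$ is its blow-up along a $\PP^2$-bundle over $F$, of codimension $2$. Let $E(\cdot)\in\ZZ[s,t]$ denote the Hodge polynomial. Comparing the two blow-up formulas gives
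$$(st)^2E(F)=E(X^{[2]})-E(Z_1).$$

Since $2$ is invertible, the Hodge cohomology of $X^{[2]}$ is the invariant part of that of the blow-up of $X\times X$ along the diagonal. So $E(F)$ is given in terms of $E(X)$ by the same formula as in characteristic $0$. Now $E(X)$ does not depend on the characteristic \cite{Deligne}. In characteristic $0$, the variety $F$ is Fano with Picard group $\ZZ$ \cite{DM}. Hence in our case $F$ is connected, and $H^0(F,\Omega^r)=H^r(F,\OO)=0$ for $r>0$.

Lift $X$ to the Witt ring $W(k)$, and let $\mathcal F$ be the relative scheme of lines, which is smooth over $W(k)$. As $H^2(F,\OO)=0$, the map $\Pic(\mathcal F)\to\Pic(F)$ is surjective. Its source embeds in the Picard group $\ZZ$ of the geometric generic fibre. Thus $\Pic(F)\cong\ZZ$.

\smallskip
\emph{Step 2: general lines.} Say that $l$ is of first type if the partial derivatives of $f$ span all quadratic forms on $l$. If $l$ is not of first type, the Gauss map of $X$ restricts to a separable map of degree $2$ on $l$. Then $l$ contains a one-parameter family of pairs of distinct points with the same Gauss image. The Gauss map is finite, so all such pairs form a set of dimension at most $5$. Hence these lines form a set of dimension at most $4$.

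Along a plane in $X$, the four normal derivatives of $f$ are conics without common zero. The tangent space to the scheme of planes is their space of linear syzygies. Three general combinations of the conics form a regular sequence and have no linear syzygy, so this space has dimension at most $3$. The lines lying in planes of $X$ therefore form a set of dimension at most $5$.

Consequently the lines of first type that lie in no plane of $X$ form a dense open subset $F^\circ\subset F$.

\smallskip
\emph{Step 3: separable uniruledness.} We use the analogue of Voisin's self-map of the variety of lines of a cubic fourfold \cite{VoisinK}. For $l\in F^\circ$, choose coordinates $x_0,x_1,y_0,\dots,y_4$ such that $l=\{y=0\}$ and
$$f=x_0^2y_0+x_0x_1y_1+x_1^2y_2+x_0b_0(y)+x_1b_1(y)+c(y).$$
The planes $\Pi$ tangent to $X$ along $l$ are the planes through $l$ in $\{y_0=y_1=y_2=0\}$. They form a $\PP^1$-bundle $D\to F^\circ$. Writing $\Pi\cdot X=2l+l'$, we obtain a morphism
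$$\nu\colon D\to F,\qquad(l,\Pi)\mapsto l'.$$
The forms $b_0,b_1$ do not both vanish identically on $\{y_0=y_1=y_2=0\}$, since a root of $c$ would then give a plane in $X$ through $l$. Thus $l'\neq l$ for general $\Pi$. In that case $\Pi=\langle l,l'\rangle$, so $\nu$ is not constant on the fibres of $D\to F^\circ$.

Take a point of $D$ with $l'\neq l$. We may assume that $x_0,x_1$ and $t=y_3$ are the coordinates on $\Pi$. Then $f|_\Pi=t^2\mu$, where $\mu$ is an equation of $l'$. A vector in the kernel of $d\nu$ deforms $\Pi$ to a plane $y_j=\epsilon a_j\mu$ $(j=0,1,2,4)$, and deforms $l$ to a line $t+\epsilon\tau=0$ in this plane. These data satisfy
$$\sum_ja_j\frac{\partial f}{\partial y_j}\Big|_\Pi\equiv2t\tau\pmod{t^2}.$$
Setting $t=0$ gives $a_0=a_1=a_2=0$. Then $\tau$ modulo $t$ is determined by $a_4$. The kernel of $d\nu$ thus has dimension at most $1$. As $\dim D=7$, the map $\nu$ is smooth at this point, and $F$ is separably u\-ni\-ruled.
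\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{cor:reduction} and the cases treated above, it remains to show that $A(X)=0$ when $X$ is a smooth fivefold and $\operatorname{char}k\neq2$.

For $k=\CC$ this is \cite[Th\'eor\`eme 1\,(1)]{FT}. For any $k$ of characteristic $0$, the cubic and a given cycle of degree zero are defined over a countable algebraically closed subfield, which we embed in $\CC$. Algebraic triviality over $\CC$ descends to this subfield by specialization. So Theorem \ref{main} holds in characteristic $0$.

In odd characteristic, choose a lift $\mathcal X$ of $X$ over $W(k)$, with relative scheme of lines $\mathcal F$. Let $\overline K$ be an algebraic closure of the fraction field. We claim that the specialization map $\CH_1(\mathcal F_{\overline K})\to\CH_1(F)$ is surjective. The argument, due to Voisin, is the one used in \cite{Mboro} and \cite[Lemme 20]{FT}.

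Embed the normalization $C$ of a curve of $F$ in $F\times\PP^3$. By Proposition \ref{prop:SRC}, we can attach smooth very free rational curves $C_j$ to $C$ so that the resulting nodal curve $C'$ has a normal bundle with vanishing $H^1$ \cite[Theorem 27]{AK}. The Hilbert scheme of $\mathcal F\times\PP^3$ is then smooth over $W(k)$ at $C'$ and at each $C_j$. Hence $[C]=[C']-\sum[C_j]$ lifts, which proves the claim.

By Proposition \ref{prop:ruled}, the specialization map $\CH_2(\mathcal X_{\overline K})\to\CH_2(X)$ is also surjective. Its source is generated by planes, and planes specialize to planes.
\end{proof}

\section{Proof of the Abel--Jacobi statements}\label{sect:AJ}

We prove Corollary \ref{cor:AJ}. Bloch's map $\lambda$ commutes with correspondences and with specialization, is bijective for zero-cycles, and agrees over $\CC$ with the Abel--Jacobi map on homologically trivial torsion classes \cite{Bloch}.

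In characteristic $0$ we have $\CH_0(X)_\QQ=\CH_1(X)_\QQ=\QQ$ for $n\geq5$ \cite{ELV}. The theorem of Paranjape and Laterveer \cite[Theorem 3.18]{VoisinBook} then gives an integer $m>0$ and a decomposition
\begin{equation}\label{eqn:DD}
m\Delta_X=m\,x\times X+m\,l\times h+Z,
\end{equation}
as in \cite[Corollaire 12]{FT}. Here $x$ is a point, $l$ is a line, and $Z$ is supported on $X\times T$ with $T$ of pure codimension $2$. The same holds in positive characteristic, by specialization from a lift of $X$. After enlarging $m$, we may assume that $Z$ is the image of a cycle $\widetilde Z$ on $X\times\widetilde T$, where $\widetilde T$ is a smooth projective alteration of $T$. Let $j\colon\widetilde T\to X$ be the natural map.

\begin{proof}[Proof of Corollary \ref{cor:AJ}]
(1) Let $z\in\ker\lambda$. Then $j^*z$ is a torsion zero-cycle killed by Bloch's map, so $j^*z=0$. By \eqref{eqn:DD}, we get $mz=\widetilde Z^*j^*z=0$. Thus $\ker\lambda$ has finite exponent.

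On the other hand, $\lambda$ has a homomorphic section. For $n\geq6$ its target is zero. For $n=5$ in characteristic $0$ it is bijective, by \cite{FT} and the invariance of torsion in Chow groups under extension of algebraically closed fields \cite{Lecomte}. For $n=5$ in odd characteristic, specialization from a lift provides a section.

By Theorem \ref{main}, $\CH_2(X)\{\ell\}$ is the $\ell$-primary part of a divisible group, so it is divisible. Its direct summand $\ker\lambda$ is divisible and of finite exponent, hence zero.

(2) The case $n=5$ is \cite{FT}. Let $n\geq6$. Then $J^{2n-5}(X)=0$. The group $\CH_2(X)_0$ is divisible by Theorem \ref{main} and torsion-free by (1), so it is a $\QQ$-vector space. It is zero for $n\geq8$ by Theorem \ref{main}\,(3). If it were zero for $n=6$ or $7$, the generalized Mumford theorem \cite[Chapter 3]{VoisinBook} would give $H^{n-2,2}(X)=0$. But $h^{4,2}=8$ for a cubic sixfold and $h^{5,2}=1$ for a cubic sevenfold.
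\end{proof}

\section{Proof of Theorem \ref{main2}}\label{sect:Real}

The example is a linear section of the Cartan cubic. Complex sections of this cubic were studied by Iliev and Manivel \cite{IM}.

Let $\mathbf J$ be the real Jordan algebra of Hermitian $3\times3$ matrices over the octonions, and let $\mathrm N$ be the octonion norm. For $x\in\mathbf J$, let $x_1,x_2,x_3$ be the diagonal entries and $c_1,c_2,c_3$ the off-diagonal ones. We use the following standard facts \cite{SV}. The determinant is
$$\det x=x_1x_2x_3-\sum_jx_j\mathrm N(c_j)+\operatorname{tr}(c_1c_2c_3).$$
The hypersurface $\{\det=0\}\subset\PP^{26}$ is singular exactly along the locus of rank one, which has dimension $16$. The first two diagonal entries of the adjugate $x^\#$ are
$$m_1=x_2x_3-\mathrm N(c_1),\qquad m_2=x_1x_3-\mathrm N(c_2).$$
Finally, the identity $(x^\#)^\#=\det(x)\,x$ gives
\begin{equation}\label{eqn:minors}
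m_1m_2-\mathrm N\big(c_3(x^\#)\big)=x_3\det x.
\end{equation}

The forms $m_1,m_2$ do not involve $c_3$, and $x_3$ does not vanish on any component of $\{m_1=m_2=0\}$. So $\{m_1=m_2=\det=0\}$ has codimension $3$. Let $V\subset\mathbf J$ be a general real subspace of dimension $7$ containing the identity matrix $\mathbf 1$. By Bertini's theorem,
$$X:=\PP(V)\cap\{\det=0\}$$
is a smooth cubic fivefold, in which $\{m_1=m_2=0\}$ has codimension $2$.

\begin{lem}\label{lem:alpha}
Let $u$ be a nonzero linear form on $V$. The symbol
$$\alpha=(-1,-1,-1,m_1/u^2)\in H^4(\RR(X),\ZZ/2)$$
is unramified on $X$, and it takes both values in $H^4(\RR,\ZZ/2)=\ZZ/2$ on $X(\RR)$.
\end{lem}

\begin{proof}
By \eqref{eqn:minors}, $m_1m_2/u^4$ is a sum of eight squares in $\RR(X)$. Hence $\alpha$ also equals $(-1,-1,-1,m_2/u^2)$. Along any prime divisor, one of $m_1/u^2$ and $m_2/u^2$ has even valuation. So $\alpha$ is unramified.

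Let $y\in V$ be a non-scalar matrix, with eigenvalues $t_1\leq t_2\leq t_3$. The matrices $y-t_j\mathbf 1$ are real points of $X$. They have rank $2$ because $X$ is smooth, so the $t_j$ are distinct. If a real matrix $x$ has eigenvalues $a,b,0$ with $ab\neq0$, then $x^\#$ is $ab$ times an idempotent. Thus $m_1(x)$ is zero or has the sign of $ab$. This sign is positive near $y-t_1\mathbf 1$ and negative near $y-t_2\mathbf 1$. Both neighbourhoods in $X(\RR)$ are Zariski dense in $X$, so both contain points where $m_1\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use the link between unramified cohomology of degree $4$ and torsion in $\CH^3$, as in \cite{VoisinH4}. The Beilinson--Lichtenbaum conjecture, proved by Voevodsky \cite{Voe}, gives an exact sequence
$$H^4_{\et}(X,\QQ/\ZZ(3))\to H^4_{\mathrm{nr}}(X,\QQ/\ZZ(3))\xrightarrow{\ \partial\ }H^5_{\mathcal M}(X,\QQ/\ZZ(3)),$$
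where $H_{\mathcal M}$ denotes motivic cohomology. By the weak Lefschetz theorem and the Hochschild--Serre spectral sequence, the first group comes from $\PP^6_\RR$. Its image therefore consists of constant classes. Since $H^4(\RR,\ZZ/2)$ injects into $H^4(\RR,\QQ/\ZZ(3))$, Lemma \ref{lem:alpha} shows that $\partial\alpha\neq0$.

We claim that the Bockstein map
$$\beta\colon H^5_{\mathcal M}(X,\QQ/\ZZ(3))\to\CH^3(X)=\CH_2(X)$$
is injective. Its kernel is $\CH^3(X,1)\otimes\QQ/\ZZ$. Let \eqref{eqn:DD} act on $\CH^3(X_\CC,1)_\QQ$. The first two terms act through a point and a line, hence by zero. The third acts through $\CH^1(\widetilde T,1)_\QQ$, which consists of locally constant functions. As $\CH^2(X_\CC)=\ZZ h^2$ \cite[\S1]{FT}, multiplication by $h^2$ maps $\CC^*\otimes\QQ$ onto $\CH^3(X_\CC,1)_\QQ$. Taking Galois invariants, it maps $\RR^*\otimes\QQ$ onto $\CH^3(X,1)_\QQ$. The claim follows, because $\RR^*\otimes\QQ/\ZZ=0$.

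Hence $\beta(\partial\alpha)\in\CH_2(X)$ is nonzero. Like $\alpha$, it is killed by $2$ and vanishes over $\CC$.
\end{proof}

\end{document}
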